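\documentclass[12pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{colonequals}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SDP}{SDP}
\renewcommand{\subset}{\subseteq}
\allowdisplaybreaks[2]

\title[The Grothendieck Problem over Compact Groups]{On the Positive Semidefinite Grothendieck Problem over Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

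\begin{document}
\begin{abstract}
We determine, for every compact matrix group, the sharp constant in the positive semidefinite Grothendieck inequality over that group, and we prove that it is the NP-hardness threshold of the associated synchronization problem. The constant is exactly the square of the Gaussian Sidon constant of the representation. This gives the optimal approximation factor for rotations, for permutations, and for kernel clustering with shifts from any finite group. It also shows that a set of frequencies admits a constant factor approximation if and only if it is a Sidon set, unless $\mathrm P=\mathrm{NP}$. The main step solves the group analogue of the propeller problem.
\end{abstract}
\maketitle

\section{Results and proof structure}

For real matrices write $\langle a,b\rangle\colonequals\tr(a^Tb)$ and $\|a\|^2\colonequals\langle a,a\rangle$, and let $\|a\|_1$ be the sum of the singular values of $a$. Fix a closed subgroup $G\subset O(d)$ with no nonzero fixed vector. Its linear span $\A$ is an algebra closed under transposition. A Haar random element $h\in G$ has mean zero. Let $Z\in\A$ be the centered Gaussian matrix with the same covariance as $h$, and define
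\begin{equation}\label{Kdef}
\begin{gathered}
w(T)\colonequals\E\max_{g\in G}\langle g,ZT\rangle,\qquad\forall\,T\in\A,\\
S(G)\colonequals\max_{T\in\A\setminus\{0\}}\frac{\|T\|_1}{w(T)},\qquad K(G)\colonequals S(G)^2.
\end{gathered}
\end{equation}
We call $S(G)$ the Gaussian Sidon constant of $G$. It compares the coefficients of a Gaussian Fourier series on $G$ with the expected maximum of the series.

For a positive semidefinite matrix $C=(C_{ij})_{i,j=1}^n$ with $d\times d$ blocks, put
\[
\OPT(C)\colonequals\max_{g_1,\ldots,g_n\in G}\sum_{i,j=1}^n\langle C_{ij},g_ig_j^{-1}\rangle,\qquad
\SDP(C)\colonequals\max_{Y}\sum_{i,j=1}^n\langle C_{ij},Y_{ij}\rangle,
\]
where $Y$ ranges over positive semidefinite matrices with blocks $Y_{ij}\in\A$ and $Y_{ii}=I$. The first problem is known as positive semidefinite synchronization, or the little Grothendieck problem, over $G$. The second is a semidefinite program, and $\OPT(C)\le\SDP(C)$.

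\begin{theorem}[Main Theorem]\label{main}
The following hold for every $G$ as above.
\begin{itemize}
\item (Analytic Form) For all $n\ge1$ and all positive semidefinite $C$,
\begin{equation}\label{gro}
\SDP(C)\le K(G)\cdot\OPT(C).
\end{equation}
No smaller constant has this property.
\item (Complexity Theoretic Form) Fix $\eps>0$. A randomized polynomial time algorithm finds $g_1,\ldots,g_n\in G$ of expected value at least $\OPT(C)/(K(G)+\eps)$. Approximating $\OPT(C)$ within any constant factor less than $K(G)$ is NP-hard.
\end{itemize}
\end{theorem}

Both optimality assertions come from a bound on Gaussian moments. Here and below, $Z_1,Z_2,\ldots$ are independent copies of $Z$.

\begin{theorem}[Geometric Form]\label{geo}
There is a positive semidefinite $T_0\in\A$ that commutes with $G$ and satisfies $\tr T_0=1$ and $w(T_0)=1/S(G)$. For every $R\ge1$ and every measurable $f\colon\A^R\to\conv G$,
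\begin{equation}\label{geoeq}
\sum_{a=1}^R\Big\|T_0^{1/2}\,\E\big[Z_a^Tf(Z_1,\ldots,Z_R)\big]\Big\|^2\le\frac1{K(G)}.
\end{equation}
Equality is attained already for $R=1$.
\end{theorem}

When $G$ is finite and $f$ takes values in $G$, the left side of \eqref{geoeq} is a quadratic form in the Gaussian moments of a partition of Euclidean space.

The constant is explicit in the standard examples. Let $W$ be a square matrix of the appropriate size with independent standard Gaussian entries and singular values $\sigma_1\ge\sigma_2\ge\cdots$. Let $\mu_k$ be the expected maximum of $k$ independent standard Gaussians.

\begin{corollary}\label{examples}
If $G$ acts irreducibly on $\R^d$, then $K(G)=d^2/w(I)^2$, and rounding a Gaussian projection to the nearest element of $G$ is optimal. Moreover:
\begin{itemize}
\item[(a)] (Rotations) For $d\ge3$, $K(SO(d))=d^3/\big(\E(\sigma_1+\cdots+\sigma_{d-1})\big)^2$.
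\item[(b)] (Permutations) If $G$ is the symmetric group acting on the vectors in $\R^k$ with coordinate sum zero, then
\[
K(G)=\frac{(k-1)^3}{\big(\E\max_{\pi}\sum_{i=1}^kW_{i\pi(i)}\big)^2}.
\]
\item[(c)] (Shifts) If $G$ is any group of order $k\ge2$, acting on its regular representation with the constants removed, then $K(G)=(k-1)^2/(k\mu_k^2)$.
\item[(d)] (Band-limited angles) If $G$ is the circle acting on $\R^{2L}$ with frequencies $1,\ldots,L$, then $K(G)=(1+o(1))L/\log L$ as $L\to\infty$.
\end{itemize}
\end{corollary}

Now let $\Lambda$ be a possibly infinite set of inequivalent nontrivial irreducible unitary representations of a compact group, closed under complex conjugation. Recall that $\Lambda$ is a \emph{Sidon set} if there is $M<\infty$ such that
\begin{equation}\label{sidon}
\sum_{\pi\in\Lambda}\|T_\pi\|_1\le M\max_g\Big|\sum_{\pi\in\Lambda}\tr(\pi(g)^*T_\pi)\Big|
\end{equation}
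for all finitely supported families of complex matrices $(T_\pi)$. For a finite $\Lambda'\subset\Lambda$ closed under conjugation, let $G_{\Lambda'}$ be the image of $\bigoplus_{\pi\in\Lambda'}\pi$, viewed as a group of real matrices.

\begin{corollary}[Dichotomy]\label{dich}
If $\Lambda$ is a Sidon set, then the problems over the groups $G_{\Lambda'}$ can all be approximated in polynomial time within one constant factor. Otherwise, for every $M<\infty$, one of these problems is NP-hard to approximate within $M$.
\end{corollary}

For $G=\{\pm1\}$, \eqref{gro} is the classical inequality with constant $\pi/2$ \cite{rietz,nesterov}. Hardness at $\pi/2$ was derived from the Unique Games Conjecture in \cite{KN}. Bri\"et, Regev and Saket \cite{BRS} proved NP-hardness for this group and for $U(1)$. The rounding bound for roots of unity is in \cite{SZY}. Bandeira, Kennedy and Singer \cite{BKS} proved the analytic form for $O(d)$ and $U(d)$. Their proof of sharpness uses the L\"owner--Heinz theorem, which applies because the support function of $O(d)$ is the trace norm. Zhao and Rubin \cite{ZR} obtained the rounding bound for $SO(d)$, and they point out that the approximation threshold was not known. The new assertions here are the formula \eqref{Kdef} and its optimality for every group and every representation.

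Theorem \ref{main} is a companion to the work of Khot and Naor on kernel clustering \cite{KN,KN2}, which is the case of scalar blocks $C_{ij}=a_{ij}I$. There the threshold is a supremum over Gaussian partitions, and evaluating it is hard because the best partition can break the symmetry between labels. For the representation in Corollary \ref{examples}(c) with $k\ge3$, that supremum is the subject of the Propeller Conjecture, proved in \cite{HJN,openai,heilman}. The best partition uses three of the $k$ labels, and the threshold is $\frac{8\pi}9(1-\frac1k)$. With arbitrary blocks the threshold becomes $(k-1)^2/(k\mu_k^2)\sim k/(2\log k)$. The two values agree at $k=3$.

\subsection{Outline of the Argument}
There are three steps.
\begin{itemize}
\item[(i)] Duality in \eqref{Kdef} produces a function $\A\to\conv G$ whose linear part is $z\mapsto z/S(G)$. Using it to round the semidefinite program proves \eqref{gro}.
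\item[(ii)] No function of several Gaussian matrices does better. This is Theorem \ref{geo}. We prove it by perturbing the extremal matrix $T_0$ in a Pythagorean inequality for $w$.
\item[(iii)] Since $T_0$ commutes with $G$, the left side of \eqref{geoeq} is itself an instance of the synchronization problem. It serves both as an integrality gap and as a dictatorship test.
\end{itemize}
The label cover argument in (iii) follows \cite{GRSW,BRS}. Step (ii) uses the concavity of a Gaussian transport cost in the covariance matrix. That concavity is known; see \cite[Remark 4.6]{synth} and the work cited there. Section \ref{sec:conc} includes a direct proof.

\subsection{Future Directions}
Our results concern first Gaussian moments. They do not settle the corresponding questions at a fixed correlation. In particular, we do not prove three-candidate Plurality is Stablest for all correlations, or extend the sharp hardness of MAX-3-CUT \cite{heilman3} to four parts. It would also be natural to compare $K(G)$ with the constant for bilinear forms that are not positive semidefinite. For $G=\{\pm1\}$ the latter is Grothendieck's constant.

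\subsection{Statement on AI Use}
An AI system produced this manuscript. No proof depends on a computer calculation.

\section{Gaussian Series on the Group}

From now on write $S=S(G)$ and $K=K(G)$. The covariance operator of $Z$ is $\Gamma a=\E[\langle h,a\rangle h]$, and it is positive definite on $\A$. It commutes with left and right multiplication by elements of $G$, and hence by elements of $\A$. Also $\E Z^TZ=\E ZZ^T=I$, since the same is true of $h$.

\begin{lemma}\label{basic}
Let $X_a,T_a\in\A$ for $1\le a\le R$.
\begin{itemize}
\item[(a)] If $\sum_aX_aX_a^T=I$, then $\sum_aX_aZ_a$ has the law of $Z$.
\item[(b)] The matrix $\sum_aZ_aT_a$ has the law of $Z(\sum_aT_a^TT_a)^{1/2}$.
\item[(c)] The function $w$ is a norm on $\A$, and the matrix $T_0$ of Theorem \ref{geo} exists.
\end{itemize}
\end{lemma}
\begin{proof}
The covariance operators of the sums in (a) and (b) are $b\mapsto(\sum_aX_aX_a^T)\Gamma b$ and $b\mapsto(\Gamma b)\sum_aT_a^TT_a$. This proves both claims.

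If $b\in\A$ is nonzero, then $g\mapsto\langle g,b\rangle$ is a nonzero continuous function with Haar mean zero, so its maximum is positive. Since $Z$ is symmetric and $\E\|ZT\|^2=\|T\|^2$, it follows that $w$ is a norm. By (b), $w(T)=w((T^TT)^{1/2})$. So the maximum in \eqref{Kdef} is attained at a positive semidefinite $T$ of trace one. For $g\in G$ we have $w(gTg^{-1})=w(T)$, because $Zg$ has the law of $Z$. By convexity $T_0\colonequals\E[hTh^{-1}]$ is also a maximizer, and it commutes with $G$.
\end{proof}

\begin{lemma}[The Rounding Function]\label{round}
There is a measurable $f_0\colon\A\to\conv G$ such that $\E[Z^Tf_0(Z)]=I/S$, and every entry of $f_0(Z)-Z/S$ is orthogonal in $L^2$ to every linear function of $Z$.
\end{lemma}
\begin{proof}
Consider the set of matrices $\E[Z^Tf(Z)]$, where $f\colon\A\to\conv G$ is measurable. This subset of $\A$ is convex, and it is compact by weak compactness in $L^2$. Since $\langle\E[Z^Tf(Z)],T\rangle=\E\langle f(Z),ZT\rangle$, its support function is $w$. Now $w(T)\ge\|T\|_1/S\ge\langle I/S,T\rangle$ for all $T\in\A$. So some $f$ has $\E[Z^Tf(Z)]=I/S$.

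Put $f_0(z)\colonequals\E[h^Tf(hz)]$. It satisfies the same identity, and $f_0(gz)=gf_0(z)$ for $g\in G$. Let $L(Z)$ be the orthogonal projection of $f_0(Z)$ onto the $\A$-valued linear functions of $Z$. The map $L$ commutes with left multiplication by $G$, so $L(z)=zL(I)$ on $\A$. Finally, $L(I)=\E[Z^TL(Z)]=\E[Z^Tf_0(Z)]=I/S$.
\end{proof}

\section{Gaussian Moments of Group-Valued Functions}

For a bounded random vector $Y\in\R^m$, let $\W(Y)$ be the supremum of $\E\langle\xi,Y\rangle$ over all couplings of $Y$ with a standard Gaussian $\xi\in\R^m$. We prove the next statement in Section \ref{sec:conc}.

\begin{lemma}[{cf.\ \cite[Remark 4.6]{synth}}]\label{pyth}
Any two bounded random vectors on a common probability space satisfy $\W((Y,Y'))^2\ge\W(Y)^2+\W(Y')^2$.
\end{lemma}

This inequality prescribes the law of $(Y,Y')$. The group action lets us apply it to $w$, whose definition has no such constraint.

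\begin{lemma}\label{super}
If $T,T'\in\A$ are positive semidefinite, then
\[
w\big((T^2+T'^2)^{1/2}\big)^2\ge w(T)^2+w(T')^2.
\]
\end{lemma}
\begin{proof}
Write $Z=\Gamma^{1/2}\xi$ with $\xi$ standard Gaussian in $\A$. Put $Y\colonequals\Gamma^{1/2}(hT)$ and $Y'\colonequals\Gamma^{1/2}(hT')$, so that $\langle\xi,Y\rangle=\langle h,ZT\rangle$. Let $g(Z)$ be a measurable maximizer of $\langle g,ZT\rangle$, and let $h'$ be Haar distributed and independent of $Z$. The pair $(h'g(Z),h'Z)$ is a coupling of $h$ and $Z$, and $\E\langle h'g(Z),h'ZT\rangle=w(T)$. Thus $\W(Y)\ge w(T)$, and likewise $\W(Y')\ge w(T')$. On the other hand, Lemma \ref{basic}(b) gives
\[
\W((Y,Y'))\le\E\max_{g\in G}\langle g,Z_1T+Z_2T'\rangle=w\big((T^2+T'^2)^{1/2}\big).
\]
Apply Lemma \ref{pyth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Put $m_a\colonequals\E[Z_a^Tf]\in\A$ and $P\colonequals\sum_am_a^Tm_a$. The matrix $T_0$ commutes with all of $\A$, so the left side of \eqref{geoeq} is $q\colonequals\tr(T_0P)$. By Lemma \ref{basic}(b),
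\begin{equation}\label{qbound}
q=\sum_a\langle m_a,m_aT_0\rangle=\E\Big\langle f,\sum_aZ_am_aT_0\Big\rangle\le w(T_0P^{1/2}).
\end{equation}
For small $t>0$, apply Lemma \ref{super} to $T\colonequals T_0(I-tP)^{1/2}$ and $T'\colonequals\sqrt t\,T_0P^{1/2}$. These satisfy $T^2+T'^2=T_0^2$. We have $w(T)\ge\tr(T)/S$ by \eqref{Kdef}, and $\tr T=1-tq/2+O(t^2)$. Therefore
\[
\frac1K=w(T_0)^2\ge w(T)^2+w(T')^2\stackrel{\eqref{qbound}}{\ge}\frac{1-tq+O(t^2)}{K}+tq^2.
\]
Letting $t\to0$ gives $q^2\le q/K$, which is \eqref{geoeq}. The function $f_0$ of Lemma \ref{round} gives equality.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. The Inequality.}
Let $Y$ attain $\SDP(C)$. The square root $X\colonequals Y^{1/2}$ is a polynomial in $Y$, so its blocks lie in $\A$. Put $U_i\colonequals\sum_aX_{ia}Z_a$. Each $U_i$ has the law of $Z$ by Lemma \ref{basic}(a), and $\E U_iU_j^T=Y_{ij}$. Let $e_i\colonequals f_0(U_i)-U_i/S$. Since $\E[U_j\mid U_i]$ is linear in $U_i$, Lemma \ref{round} shows that the entries of $e_i$ are orthogonal to those of $U_j$. Hence
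\begin{equation}\label{rounded}
\E\sum_{i,j}\langle f_0(U_i),C_{ij}f_0(U_j)\rangle
=\frac1K\sum_{i,j}\langle C_{ij},Y_{ij}\rangle+\E\sum_{i,j}\langle e_i,C_{ij}e_j\rangle\ge\frac{\SDP(C)}K.
\end{equation}
Given $U_1,\ldots,U_n$, choose $g_i\in G$ independently with means $f_0(U_i)$. Replacing $f_0(U_i)$ by $g_i$ preserves the terms with $i\ne j$ on the left of \eqref{rounded}. It cannot decrease the others, since $C_{ii}$ is positive semidefinite. As $\langle g_i,C_{ij}g_j\rangle=\langle C_{ij},g_ig_j^{-1}\rangle$, we obtain \eqref{gro}.

\textbf{Step 2. The Algorithm.}
The function $f_0$ does not depend on the input. Fix $\delta>0$ and a step function $f_1$ with $\E\|f_0(Z)-f_1(Z)\|^2\le\delta^2$. We may take $f_1$ to be described by finitely many rational boxes, with values that are rational convex combinations of finitely many elements of $G$. Let $r_i\colonequals(f_0-f_1)(U_i)$. The matrix $(\E r_ir_j^T)$ is positive semidefinite, has blocks in $\A$, and has diagonal blocks at most $\delta^2I$. So $\E\sum_{i,j}\langle r_i,C_{ij}r_j\rangle\le\delta^2\SDP(C)$. By the triangle inequality, for small $\delta$, Step 1 with $f_1$ has expected value at least $(1/S-\delta)^2\SDP(C)$. The semidefinite program can be solved, and the $U_i$ sampled, to sufficient precision in polynomial time.

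\textbf{Step 3. Sharpness.}
Regard $z\colonequals(Z_1,\ldots,Z_R)$ as a $d\times dR$ matrix. For a matrix-valued function $F$ of $z$ with $d$ rows, put
\[
Q(F)\colonequals\sum_{a=1}^R\big\|T_0^{1/2}\E[Z_a^TF]\big\|^2.
\]
Since $\E Z_a^TZ_b=1_{\{a=b\}}I$, we have $Q(z/\sqrt R)=1$, and Bessel's inequality gives $Q(F)\le\E\|F\|^2$. The matrix $F\colonequals(zz^T)^{-1/2}z$ is almost surely defined, has blocks in $\A$, and satisfies $FF^T=I$. By the law of large numbers,
\[
\E\|F-z/\sqrt R\|^2=\E\|I-(zz^T/R)^{1/2}\|^2\longrightarrow0\qquad\text{as }R\to\infty.
\]
Thus $Q(F)\to1$. Approximate $F$ in $L^2$ by $F'=\sum_{i=1}^nF_i1_{B_i}$, where $B_1,\ldots,B_n$ partition $\A^R$ and each $F_i$ is a value of $F$. Define
\[
b_{ai}\colonequals T_0^{1/2}\E[Z_a^T1_{B_i}],\qquad C_{ij}\colonequals\sum_ab_{ai}^Tb_{aj}.
\]
The choice $Y_{ij}=F_iF_j^T$ gives $\SDP(C)\ge Q(F')$, which can be made arbitrarily close to $1$. The value of any $g_1,\ldots,g_n\in G$ is $Q(\sum_ig_i1_{B_i})$, so $\OPT(C)\le1/K$ by Theorem \ref{geo}.

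The only remaining assertion is NP-hardness, which follows from Lemma \ref{hard} below.
\end{proof}

\section{The Reduction from Label Cover}

By Carath\'eodory's theorem there is a finitely supported probability measure $\nu$ on $G$ with the same mean and covariance as Haar measure. Let $\Omega$ be its support, and let $x=(x_1,\ldots,x_R)$ have law $\nu^R$. For $c=(c_a)\in\A^R$ write $\|c\|^2\colonequals\sum_a\|c_a\|^2$ and $\|c\|_\infty\colonequals\max_a\|c_a\|$, and define
\[
\Psi(c)\colonequals\E\max_{g\in G}\Big\langle T_0^{1/2}g,\sum_ax_ac_a\Big\rangle.
\]

\begin{lemma}\label{clt}
There is $M_0$, depending only on $G$, such that for all $R$ and all $c\in\A^R$,
\[
\Psi(c)\le\|c\|/S+M_0\|c\|_\infty^{1/3}\|c\|^{2/3}.
\]
\end{lemma}
\begin{proof}
The function $y\mapsto\max_g\langle T_0^{1/2}g,y\rangle$ is $1$-Lipschitz on $\A$. Smooth it at scale $s$, and replace each $x_a$ by $Z_a$ in turn. The first two moments agree, so Taylor's theorem bounds the total error by $O(s+s^{-2}\sum_a\|c_a\|^3)$. Take $s^3=\|c\|_\infty\|c\|^2$. If $f(Z_1,\ldots,Z_R)\in G$ is a maximizer in the resulting Gaussian expression, then that expression equals $\sum_a\langle T_0^{1/2}\E[Z_a^Tf],c_a\rangle$. This is at most $\|c\|/S$, by Cauchy--Schwarz and Theorem \ref{geo}.
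\end{proof}

A label cover instance consists of a regular graph $(V,E)$ and maps $\pi_{e,v}\colon\{1,\ldots,R\}\to\{1,\ldots,R'\}$, one for each edge $e$ and each endpoint $v$ of $e$. A labeling $\ell\colon V\to\{1,\ldots,R\}$ satisfies $e=\{u,v\}$ if $\pi_{e,u}(\ell(u))=\pi_{e,v}(\ell(v))$.

\begin{theorem}[Smooth Label Cover {\cite{GRSW}}; see also {\cite{BRS}}]\label{slc}
For every $\zeta>0$ there is $t\ge1$ with the following property. For every $\theta>0$ there are $R,R'$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies fewer than $\zeta|E|$ edges. This holds even for instances such that:
\begin{itemize}
\item each fiber of each $\pi_{e,v}$ has at most $t$ elements;
\item for $v\in V$ and $a\ne b$, at most a fraction $\theta$ of the edges at $v$ have $\pi_{e,v}(a)=\pi_{e,v}(b)$;
\item every set of $\delta|V|$ vertices contains at least $\delta^2|E|/2$ edges.
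\end{itemize}
\end{theorem}

\begin{lemma}\label{hard}
For every $\eps>0$ small enough, it is NP-hard to distinguish $\OPT(C)^{1/2}\ge1-\eps$ from $\OPT(C)^{1/2}\le1/S+2\eps$.
\end{lemma}
\begin{proof}
Put $\tau\colonequals(\eps/M_0)^3/3$ and $\zeta\colonequals\tau^{12}/64$. Obtain $t$ from Theorem \ref{slc}, and then take $\theta\colonequals\tau^{12}/(1024t^4)$. Consider an instance with these parameters.

\textbf{Step 1. Construction.}
Let $\Pi$ be the orthogonal projection of $\R^{V\times\{1,\ldots,R\}}$ onto the subspace defined by
\begin{equation}\label{consist}
\sum_{a\in\pi_{e,u}^{-1}(j)}c_{u,a}=\sum_{a\in\pi_{e,v}^{-1}(j)}c_{v,a},\qquad\forall\,e=\{u,v\}\in E,\ 1\le j\le R'.
\end{equation}
This rational matrix can be computed in polynomial time. It acts entrywise on arrays of matrices. Introduce a variable $g_{v,x}\in G$ for each $v\in V$ and $x\in\Omega^R$, and put
\[
\hat g_{v,a}\colonequals T_0^{1/2}\,\E[x_a^Tg_{v,x}],\qquad
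\mathrm{val}(g)\colonequals\frac1{|V|}\sum_{v,a}\|(\Pi\hat g)_{v,a}\|^2.
\]
Each $(\Pi\hat g)_{v,a}$ is a sum of the variables multiplied on the left by fixed matrices. Thus $\mathrm{val}$ is the objective function of a positive semidefinite block matrix $C$.

Apart from rational numbers, the construction uses only the matrices $\nu^R(x)T_0^{1/2}x_a^T$, which do not depend on the graph. Since $\Pi$ is a contraction, replacing them by sufficiently close rational matrices changes $\mathrm{val}^{1/2}$ by at most $\eps$. So we may analyze the exact construction, with $1$ and $1/S+\eps$ as the two thresholds.

\textbf{Step 2. Completeness.}
Suppose $\ell$ satisfies every edge, and set $g_{v,x}\colonequals x_{\ell(v)}$. Then $\hat g_{v,a}=1_{\{a=\ell(v)\}}T_0^{1/2}$. This array satisfies \eqref{consist}, so $\mathrm{val}(g)=\tr T_0=1$.

\textbf{Step 3. Soundness.}
Suppose $\mathrm{val}(g)^{1/2}\ge1/S+\eps$. Write $\E_v$ for the average over $V$, and put $c\colonequals\Pi\hat g/\mathrm{val}(g)^{1/2}$. This $\A$-valued array satisfies \eqref{consist} and $\E_v\|c_v\|^2=1$. By Lemma \ref{clt} and H\"older's inequality,
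\[
\frac1S+\eps\le\E_v\sum_a\langle\hat g_{v,a},c_{v,a}\rangle\le\E_v\Psi(c_v)\le\frac1S+M_0\big(\E_v\|c_v\|_\infty\big)^{1/3}.
\]
So $\E_v\|c_v\|_\infty\ge3\tau$. The vertices with $\|c_v\|_\infty<\tau$ contribute at most $\tau$ to this average, and so do those with $\|c_v\|>1/\tau$. Hence
\[
V'\colonequals\{v\in V\colon\|c_v\|_\infty\ge\tau,\ \|c_v\|\le1/\tau\}
\]
has at least $\tau^2|V|$ vertices, and it contains at least $\tau^4|E|/2$ edges.

For $v\in V'$, the set $L_v\colonequals\{a\colon\|c_{v,a}\|\ge\tau/(4t)\}$ has at most $16t^2\tau^{-4}$ elements. Discard each edge $e$ with an endpoint $v\in V'$ such that $\pi_{e,v}$ is not injective on $L_v$. By regularity, at most $256t^4\tau^{-8}\theta|E|=\tau^4|E|/4$ edges are discarded.

Let $e=\{u,v\}\subset V'$ be a remaining edge. Choose $a$ with $\|c_{u,a}\|\ge\tau$, and put $j\colonequals\pi_{e,u}(a)$. The other elements of $\pi_{e,u}^{-1}(j)$ lie outside $L_u$, so the left side of \eqref{consist} has norm at least $3\tau/4$. On the right side at most one index lies in $L_v$, and the rest contribute at most $\tau/4$. Thus some $b\in\pi_{e,v}^{-1}(j)$ has $\|c_{v,b}\|\ge\tau/2$.

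Label each $v\in V'$ independently by a uniform element of $\{a\colon\|c_{v,a}\|\ge\tau/2\}$, a nonempty set of size at most $4\tau^{-4}$. The expected fraction of satisfied edges is at least $(\tau^4/4)(\tau^8/16)=\zeta$. The label cover instance is therefore not of the second type in Theorem \ref{slc}.
\end{proof}

\section{Concavity in the Covariance Matrix}\label{sec:conc}

This section proves Lemma \ref{pyth}. The method combines H\"ormander's $L^2$ technique with a hyperbolic quadratic form, in the spirit of the Bochner proof of the Alexandrov--Fenchel inequality in \cite{SvH}.

Let $\gamma$ be standard Gaussian measure on $\R^k$, and let $\E$ denote integration against $\gamma$. The adjoint of $\partial_a$ is $\partial_a^*\colonequals x_a-\partial_a$, and $\partial_a\partial_b^*=\partial_b^*\partial_a+1_{\{a=b\}}$. For a vector field $v$ and a matrix field $\beta$, put $\nabla^*v\colonequals\sum_a\partial_a^*v_a$ and $(\nabla^*\beta)_a\colonequals\sum_b\partial_b^*\beta_{ab}$.

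\begin{lemma}\label{boch}
Let $\phi\colon\R^k\to\R$ be smooth and convex, with Hessian $H$. Assume that $H$, $H^{-1}$ and the third derivatives of $\phi$ are bounded. If $v\in L^2(\gamma;\R^k)$ satisfies $\nabla^*v=0$, then there is an antisymmetric matrix field $\beta\in L^2(\gamma)$ such that
\[
\nabla^*\beta=v,\qquad\E\langle\beta,H\beta\rangle\le\E\langle v,Hv\rangle.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1. Choice of $\beta$.}
Let $N\colonequals\sum_a\partial_a^*\partial_a$ and $u\colonequals(N+1)^{-1}v$. Then $N\nabla^*u=\nabla^*v=0$, and $\nabla^*u$ has mean zero, so $\nabla^*u=0$. Hence $\beta_{ab}=\partial_bu_a-\partial_au_b$ solves $\nabla^*\beta=(N+1)u=v$.

Among all antisymmetric $L^2$ solutions, choose the one minimizing $\E\langle\beta,H\beta\rangle$. Adding $\sum_e\partial_e^*\omega_{abe}$ to $\beta_{ab}$ preserves the equation whenever $\omega$ is alternating, smooth and compactly supported. So the minimizer satisfies $D\beta=0$ in the sense of distributions, where
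\[
(D\beta)_{abe}\colonequals\partial_e(H\beta+\beta H)_{ab}+\partial_a(H\beta+\beta H)_{be}+\partial_b(H\beta+\beta H)_{ea}.
\]
The terms in which a derivative falls on $H$ cancel in this sum, because the third derivatives of $\phi$ are symmetric.

\textbf{Step 2. A Bochner Identity.}
In this step let $\beta$ be any smooth, compactly supported, antisymmetric field, and let $v=\nabla^*\beta$. Sum over repeated indices. By symmetry, $\beta_{ab}\partial_bH_{ac}=0$ and $(\partial_eH_{ac})\partial_b\beta_{ce}=0$. Two integrations by parts therefore give
\begin{equation}\label{bochid}
\begin{aligned}
\E\langle v,Hv\rangle&=\E\,\beta_{ab}H_{ac}\partial_bv_c
=\E\,\beta_{ab}H_{ac}(\beta_{cb}+\partial_e^*\partial_b\beta_{ce})\\
&=\E\langle\beta,H\beta\rangle+\E\,H_{ac}(\partial_e\beta_{ab})(\partial_b\beta_{ce}).
\end{aligned}
\end{equation}
At a given point, choose orthonormal coordinates in which $H=\mathrm{diag}(h_1,\ldots,h_k)$. The last integrand becomes $\sum_{a,b,e}h_a(\partial_e\beta_{ab})(\partial_b\beta_{ae})$. Its terms with $b=e$ are nonnegative, and those with $a\in\{b,e\}$ vanish. A set $\{a,b,e\}$ of three distinct indices contributes $-2q(r)$, where
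\[
r\colonequals(\partial_a\beta_{be},\partial_b\beta_{ea},\partial_e\beta_{ab}),\qquad
q(r)\colonequals h_ar_2r_3+h_br_3r_1+h_er_1r_2.
\]
The form $q$ has trace zero and positive determinant, so it has exactly one positive eigenvalue. For $\mathbf 1=(1,1,1)$ we have $q(\mathbf 1)=h_a+h_b+h_e>0$, and the associated bilinear form satisfies $2q(r,\mathbf 1)=(D\beta)_{abe}$. The reverse Cauchy--Schwarz inequality gives $q(r)\le q(r,\mathbf 1)^2/q(\mathbf 1)$. Thus, for a constant $M$ depending only on $\phi$,
\begin{equation}\label{bochineq}
\E\langle\beta,H\beta\rangle\stackrel{\eqref{bochid}}{\le}\E\langle\nabla^*\beta,H\nabla^*\beta\rangle+M\,\E\|D\beta\|^2.
\end{equation}

\textbf{Step 3. Approximation.}
The operators $\nabla^*$ and $D$ are of first order, with smooth coefficients and bounded leading coefficients. Cut off the minimizer $\beta$ of Step 1 at a large radius, and mollify it. By Friedrichs' lemma this gives smooth compactly supported antisymmetric fields with $\beta_n\to\beta$, $\nabla^*\beta_n\to v$ and $D\beta_n\to0$ in $L^2(\gamma)$. Pass to the limit in \eqref{bochineq}.
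\end{proof}

\begin{proof}[Proof of Lemma \ref{pyth}]
\textbf{Step 1. Reduction to Concavity.}
Since $\W$ is continuous in $L^2$, we may assume that $(Y,Y')$ takes $k$ values, with positive probabilities $p_1,\ldots,p_k$. By Kantorovich duality, a random vector equal to $y_i$ with probability $p_i$ has $\W$ equal to
\begin{equation}\label{Udef}
U(\Sigma)\colonequals\min_{\lambda\in\R^k}\Big(\E\max_i(\langle y_i,x\rangle+\lambda_i)-\sum_ip_i\lambda_i\Big),\qquad\Sigma\colonequals(\langle y_i,y_j\rangle).
\end{equation}
The function $U$ is nonnegative, continuous and homogeneous of degree $1/2$. We must show $U(\Sigma+\Sigma')^2\ge s^2+s'^2$, where $s\colonequals U(\Sigma)$ and $s'\colonequals U(\Sigma')$. If $ss'=0$, this follows from Jensen's inequality. Otherwise $(\Sigma+\Sigma')/(s^2+s'^2)$ is a convex combination of $\Sigma/s^2$ and $\Sigma'/s'^2$. So it suffices to prove that $U$ is concave, and by continuity we may work with positive definite matrices.

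\textbf{Step 2. An Upper Barrier.}
Let $y_1,\ldots,y_k$ be a basis of $\R^k$ with Gram matrix $\Sigma$. Let $\lambda$ attain \eqref{Udef}, and put $\phi(x)\colonequals\max_i(\langle y_i,x\rangle+\lambda_i)$. Let $P_i$ be the open convex cell on which only the $i$th term is largest. Every symmetric matrix has the form $B=(\langle y_i,Ay_j\rangle)$ with $A$ symmetric. For any $b\in\R^k$ and small $t$,
\[
U(\Sigma+tB)\le u(t)\colonequals\E\,\phi\big((I+tA)^{1/2}x+tb/2\big)-\sum_ip_i\big(\lambda_i+t\langle y_i,b\rangle/2\big),
\]
with equality at $t=0$. We will choose $b$ so that $u''(0)\le0$. A continuous function with such an upper barrier at every point and in every direction is concave.

Let $\phi_\eps$ be a standard mollification of $\phi$ at scale $\eps$, plus $\eps\|x\|^2$. It satisfies the assumptions of Lemma \ref{boch}. Let $H_\eps$ be its Hessian, and put $\eta(x)\colonequals Ax+b$. Derivatives in $t$ can be moved onto the Gaussian density, so $u''(0)$ is the limit of the corresponding derivatives for $\phi_\eps$. Using $\E\langle\nabla\phi_\eps,A^2x\rangle=\E\langle A,H_\eps A\rangle$, we get
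\begin{equation}\label{second}
4u''(0)=\lim_{\eps\to0}\big(\E\langle\eta,H_\eps\eta\rangle-\E\langle A,H_\eps A\rangle\big).
\end{equation}
Integration by parts shows that all polynomial moments of $H_\eps$ converge as $\eps\to0$. Choose $b$ to minimize $\lim_\eps\E\langle\eta,H_\eps\eta\rangle$, which is a nonnegative quadratic polynomial in $b$. Then $0=\lim_\eps\E[H_\eps\eta]=\sum_iy_i\,\E[1_{P_i}\nabla^*\eta]$. Since the $y_i$ are linearly independent,
\begin{equation}\label{flux}
\E[1_{P_i}\nabla^*\eta]=0,\qquad\forall\,1\le i\le k.
\end{equation}

\textbf{Step 3. The Divergence-Free Part.}
Decompose $\eta$ orthogonally for the inner product $\E\langle\cdot,H_\eps\,\cdot\rangle$ as
\[
\eta=v+H_\eps^{-1}\nabla\psi_\eps,\qquad\nabla^*v=0,\quad\psi_\eps\in W^{1,2}(\gamma).
\]
Take $\beta$ from Lemma \ref{boch}. Integrating by parts, and using antisymmetry to remove the derivatives of $H_\eps$,
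\[
\E\langle v,H_\eps v\rangle=\E\langle\nabla^*\beta,H_\eps\eta\rangle=\E\langle\beta,H_\eps A\rangle
\le\big(\E\langle v,H_\eps v\rangle\big)^{1/2}\big(\E\langle A,H_\eps A\rangle\big)^{1/2}.
\]
It follows that
\begin{equation}\label{split}
\E\langle\eta,H_\eps\eta\rangle=\E\langle v,H_\eps v\rangle+\E\langle\nabla\psi_\eps,\eta\rangle
\le\E\langle A,H_\eps A\rangle+\E\langle\nabla\psi_\eps,\eta\rangle.
\end{equation}

\textbf{Step 4. The Gradient Part.}
Orthogonality gives $\E\langle\nabla\psi_\eps,H_\eps^{-1}\nabla\psi_\eps\rangle\le\E\langle\eta,H_\eps\eta\rangle\le M$, with $M$ independent of $\eps$. So for each Borel set $J\subset\R^k$,
\[
\Big(\int_J(1+\|x\|^2)\|\nabla\psi_\eps\|\,d\gamma\Big)^2\le M\int_J(1+\|x\|^2)^2\tr H_\eps\,d\gamma.
\]
The right side stays bounded for $J=\R^k$, and it tends to zero when $J$ is a compact subset of some $P_i$. Normalize $\psi_\eps$ to have mean zero on the unit ball. By the Poincar\'e inequality and Rellich's theorem, a subsequence converges in $L^1_{\mathrm{loc}}$ to a function $\psi$ that is constant on each $P_i$. The bound for $J=\R^k$ makes the tails of $\E\langle\nabla\psi_\eps,\eta\rangle$ uniformly small. Inserting a cutoff and integrating by parts, we find along this subsequence that
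\[
\E\langle\nabla\psi_\eps,\eta\rangle\longrightarrow\E[\psi\,\nabla^*\eta]\stackrel{\eqref{flux}}{=}0.
\]
Now \eqref{second} and \eqref{split} give $u''(0)\le0$.
\end{proof}

\section{Evaluating the Constant}

\begin{proof}[Proof of Corollary \ref{examples}]
If $G$ is irreducible, every symmetric matrix commuting with $G$ is scalar. So $T_0=I/d$ and $S=d/w(I)$. Let $f(z)$ be the element of $G$ nearest to $z$. It is the gradient of the support function of $G$, so it is unique almost everywhere. It is equivariant on both sides, so $m\colonequals\E[Z^Tf(Z)]$ commutes with $G$. For antisymmetric $a\in\A$ we have $\langle m,e^{ta}\rangle\le w(e^{ta})=w(I)=\langle m,I\rangle$. Differentiating at $t=0$ shows that $m$ is symmetric. Hence $m=I/S$, and $f$ can serve as $f_0$ in Lemma \ref{round}.

In (a) and (b), $\A$ is the full matrix algebra, so $Z$ has independent entries of variance $1/d$. For (a), the singular value decomposition gives
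\[
\max_{g\in SO(d)}\langle g,W\rangle=\sigma_1+\cdots+\sigma_{d-1}+\mathrm{sign}(\det W)\,\sigma_d,
\]
and the last term has mean zero. For (b), $\sqrt{k-1}\,Z$ is the compression of a $k\times k$ matrix $W$ to the vectors of sum zero. Its inner product with a permutation $\pi$ is $\sum_iW_{i\pi(i)}-\frac1k\sum_{i,j}W_{ij}$, and again the last term has mean zero.

In (c), $Z=k^{-1/2}\sum_{g\in G}\xi_gg$ with independent standard Gaussians $\xi_g$, and $\langle g,g'\rangle=k1_{\{g=g'\}}-1$. So the nearest element $f(Z)$ is the $g$ with largest $\xi_g$. By symmetry, $\E[\xi_{g'}1_{\{f(Z)=g\}}]=\frac{\mu_k}{k-1}(1_{\{g=g'\}}-\frac1k)$. Since $\sum_gg=0$, we get $\E[Z^Tf(Z)]=\frac{\sqrt k\mu_k}{k-1}I$. Thus $w(T)\ge\frac{\sqrt k\mu_k}{k-1}\tr T$ for positive semidefinite $T$, with equality at $T=I$. This proves (c).

In (d), the subgroup of order $2L+1$ spans the same algebra as $G$ and is of type (c). Passing to it preserves $\SDP$ and cannot increase $\OPT$. So Theorem \ref{main} and $\mu_k^2\sim2\log k$ give $K(G)\le(1+o(1))L/\log L$. Conversely, $\langle g,Z\rangle$ is a Gaussian trigonometric polynomial of degree $L$ and pointwise variance $2L$. Bernstein's inequality and a union bound over $\lceil L\log L\rceil$ equally spaced angles give $w(I)\le(2+o(1))\sqrt{L\log L}$. Since $\|I\|_1=2L$, the matching lower bound follows.
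\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
We use Rider's theorem in the Gaussian form due to Marcus and Pisier \cite{rider,MP,pisier}. It states that $\Lambda$ is a Sidon set if and only if \eqref{sidon} holds, for some $M$, with its right side replaced by
\[
M\,\E\max_g\Big|\sum_\pi\tr(\pi(g)^*\Xi_\pi T_\pi)\Big|.
\]
Here the $\Xi_\pi$ are independent matrices with independent complex Gaussian entries of variance $1/\dim\pi$.

Fix $G=G_{\Lambda'}$, and let $M(\Lambda')$ be the best constant in this Gaussian inequality for $\Lambda'$. The complexification of $\A$ is the direct sum of the matrix algebras of the $\pi\in\Lambda'$. By Schur orthogonality, the components of $\Xi\colonequals(Z_1+iZ_2)/\sqrt2$ have the law of $(\Xi_\pi)$. Multiplicities can be absorbed into the $T_\pi$. Hence $M(\Lambda')$ is the largest ratio $\|T\|_1/\tilde w(T)$ over $T=T_1+iT_2$ with $T_1,T_2\in\A$, where $\tilde w(T)\colonequals\E\max_g|\tr(g^T\Xi T)|$.

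Taking real parts and using Jensen's inequality gives $\sqrt2\,\tilde w(T)\ge\max(w(T_1),w(T_2))$. A real function $u$ of mean zero satisfies $\max|u|\le\max u+\max(-u)$, so $\sqrt2\,\tilde w(T_1)\le4w(T_1)$. Therefore
\[
M(\Lambda')^2/8\le K(G_{\Lambda'})\le8M(\Lambda')^2.
\]
So $\Lambda$ is a Sidon set exactly when the numbers $K(G_{\Lambda'})$ are bounded. Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
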